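\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tcolorbox}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Robust multivariate mean estimation: the optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal leading constants for estimating the mean of a random vector with finite covariance from an adversarially contaminated sample. A single estimator, which knows nothing about the covariance, attains the best constant for whichever of the three error terms dominates. We also compute the minimax error up to a factor $1+o(1)$ whenever the effective rank is large and of a different order than $\log(1/\delta)+\eta N=o(N)$.
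\end{abstract}

\section{Introduction}

Let $X$ be a random vector in $\R^d$ with mean $\mu$ and covariance matrix $\Sigma$, and let $\lambda_1$ be the largest eigenvalue of $\Sigma$. An adversary, who may randomize, inspects $N$ independent copies $X_1,\dots,X_N$ of $X$ and replaces at most $\eta N$ of them. From the resulting points $\wt X_1,\dots,\wt X_N$ one has to produce an estimate $\wh\mu$ that is close to $\mu$ in the Euclidean norm with probability $1-\delta$. Throughout, $0<\delta\le1/2$, and we write
\[
\ell=\frac{\log(1/\delta)}{N},\qquad
E_1=\sqrt{\frac{\Tr(\Sigma)}{N}},\qquad
E_2=\sqrt{2\lambda_1\ell},\qquad
E_3=2\sqrt{\lambda_1\eta}.
\]

Lugosi and Mendelson \cite[Theorem 2]{LM} found the correct order of the error. When $\ell+\eta$ is below an absolute constant, their multivariate trimmed mean, which takes only $\delta$ and $\eta$ as parameters, satisfies
\begin{equation}\label{eq:LM}
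\|\wh\mu-\mu\|\le c\,(E_1+E_2+E_3)\qquad\text{with probability at least }1-\delta,
\end{equation}
where $c$ is a large absolute constant. We have normalized the three terms so that each is a natural benchmark. The sum $E_1+E_2$ is the usual deviation bound for the average of a clean Gaussian sample, and $E_3$ is the bias that contamination forces in high dimension even when the sample is infinite \cite{GHP}. This leads to the following question.

\begin{tcolorbox}
Is there an estimator that requires no information on $\Sigma$ and for which the dominant term in \eqref{eq:LM}, whichever it is, has coefficient $1+o(1)$? What is the exact error when the confidence and contamination terms are comparable?
\end{tcolorbox}

Our main result, Theorem \ref{thm:main}, provides such an estimator. For every $\eps>0$, and for $\ell+\eta$ small enough, it satisfies
\[
\|\wh\mu-\mu\|\le(1+\eps)E_j+C(\eps)\sum_{i\ne j}E_i\qquad\text{simultaneously for }j=1,2,3.
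\]
None of the three leading constants can be lowered.

Theorems \ref{thm:lower} and \ref{thm:exact} answer the second part of the question. Suppose that $\lambda_1\le\sigma^2$ and $\Tr(\Sigma)\le r\sigma^2$, where $1\ll r\ll N(\ell+\eta)\ll N$. Then the minimax error is $(1+o(1))\sigma\Psi(\ell,\eta)$, where
\begin{equation}\label{eq:Psi}
\Psi(\ell,\eta)=
\begin{cases}
\sqrt{2\ell+(3+\log16)\eta}&\text{if }\ell\ge(3-\log4)\eta,\\[2pt]
\sqrt\eta+\sqrt p&\text{otherwise,}
\end{cases}
\end{equation}
and in the second line $p\ge\eta$ solves $p-\eta-\eta\log(p/\eta)=\ell$. Thus the two errors add neither linearly nor in squares.

These results fall short of a complete answer in two ways. When $\Tr(\Sigma)/\lambda_1$ is of the same order as $N(\ell+\eta)$, we obtain only the order of the error; in particular, we do not prove the bound $(1+o(1))(E_1+E_2+E_3)$ in that window. Also, when $\ell$ and $\eta$ are comparable, our estimator attaining $\Psi$ uses $\sigma$.

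\subsection*{Related work}

Much of the work following \cite{LM} concerns efficient algorithms with guarantees up to constant factors; see \cite{DKP,HLZ,ORT}. For clean real-valued data, the sharp term $E_2$ was obtained by Catoni \cite{Cat} when the variance is known and by Lee and Valiant \cite{LV1} when it is not; see also van Parys and Zwart \cite{PZ}. In $\R^d$, the directional estimates of Catoni and Giulini \cite{CG}, combined with Jung's theorem, give $E_1+E_2$ up to a factor $\sqrt2$ when the trace and $\lambda_1$ are known.

Each of the three constants had been reached separately, under restrictions.
\begin{itemize}
\item Lee and Valiant \cite{LV2} attain $(1+o(1))E_1$ for clean data when $\Tr(\Sigma)/\lambda_1\gg\log^2(1/\delta)$. Theorem \ref{thm:main} needs only $\Tr(\Sigma)/\lambda_1\gg\log(1/\delta)+\eta N$, which is the whole range in which $E_1$ dominates.
\item Gupta, Hopkins and Price \cite{GHP} improved on the Jung factor in front of $E_2$. For clean data and unknown scale, $(1+o(1))E_2$ was then attained by Lee, Mathashery, Valiant and Wang when $d^2\log\log(1/\delta)\ll\log(1/\delta)$ (we rely on the account of their draft in \cite{Rub}), and by Rubtsov \cite{Rub} when $d\ll\log(1/\delta)$. Theorem \ref{thm:main} replaces $d$ by $\Tr(\Sigma)/\lambda_1$ and allows contamination. We do not recover the explicit remainder or the running times of \cite{Rub}.
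\item The constant in $E_3$ was identified in \cite{GHP} in the limit of an infinite sample.
\end{itemize}
We are not aware of an earlier determination of the joint dependence \eqref{eq:Psi}.

Several of our tools come from these papers. Weighting the sample by a quadratic form so as to remove mass $\frac13\log(1/\delta)$ originates in \cite{LV1}. Its matrix version, in which optimality ties the form to the top eigenspace of the weighted sample, is due to Lee, Mathashery, Valiant and Wang. Rubtsov controls the fitted form by a PAC-Bayesian argument with finitely many Gaussian factors, in the tradition of \cite{CG}, and Lemma \ref{lem:uniform} is a dimension-free variant of that idea. Treating the points of largest norm separately is as in \cite{LV2}, and our lower bound extends the simplex construction of \cite{GHP}. Our weights have the form $1/(1+s)$ familiar from empirical likelihood, rather than $(1-s)_+$. For these weights the key real-valued inequalities can be proved by hand, whereas their counterpart in \cite{Rub} is verified by computer.

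Section \ref{sec:real} contains the lower bound and the real-valued inequalities. The upper bounds and the estimator are presented in Section \ref{sec:multi}, and Section \ref{sec:proof} contains their proofs.

\section{The lower bound and the real-valued inequalities}\label{sec:real}

Let $\phi(z)=z-1-\log z$. For $\eta>0$, let $p$ be the largest number in $[\eta,4\eta]$ with $\eta\phi(p/\eta)\le\ell$, and put $\ell_1=\ell-\eta\phi(p/\eta)$. For $\eta=0$ put $p=0$ and $\ell_1=\ell$. Both cases of \eqref{eq:Psi} then read
\begin{equation}\label{eq:Psi2}
\Psi(\ell,\eta)^2=(\sqrt p+\sqrt\eta)^2+2\ell_1.
\end{equation}
The function $\Psi^2$ is continuous, homogeneous of degree one, and positive away from the origin. Hence changing $\ell$ and $\eta$ by at most $\eps(\ell+\eta)$ changes $\Psi$ by a factor that tends to $1$ uniformly as $\eps\to0$.

For $\sigma>0$ and an integer $1\le r\le d$, let $R^*(\sigma,r)$ be the infimum of all $R$ for which some estimator has error at most $R$ with probability at least $1-\delta$, for every adversary and every distribution with $\lambda_1\le\sigma^2$ and $\Tr(\Sigma)\le r\sigma^2$.

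\begin{theorem}\label{thm:lower}
For every $\eps>0$ there are $c,C>0$ such that, if $\ell+\eta\le c$ and $r\ge C$, then $R^*(\sigma,r)\ge(1-\eps)\sigma\sqrt{r/N}$. If in addition $N(\ell+\eta)\ge C$, then $R^*(\sigma,r)\ge(1-\eps)\sigma\Psi(\ell,\eta)$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:lower}}

We may assume that $\sigma=1$, $d=r$, and $\eps$ is small. In the Gaussian location model the sample mean is minimax for the probability of missing a ball (by Anderson's lemma and a diffuse prior). Thus $N(R^*)^2$ is at least the median of $\chi^2_r$, which gives the first claim.

For the second, let $\ell'=(1-\eps)\ell$ if $\ell\ge\eps(\ell+\eta)$ and $\ell'=0$ otherwise, and define $\eta'$ from $\eta$ in the same way. In this proof $p,\ell_1,\Psi$ refer to $(\ell',\eta')$. Set $w=(\sqrt p+\sqrt{\eta'})/\Psi$ and $t=\sqrt{2\ell_1}$, so that $w^2+(t/\Psi)^2=1$. Let $\nu_x$ put mass $(1\pm x)/2$ at $\pm t/\Psi$, and define laws on $\R$ by
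\[
P=p\,\delta_{w/\sqrt p}+(1-p)\nu_t,\quad
P'=\eta'\delta_{w/\sqrt p}+(1-\eta')\nu_0,\quad
Q=\eta'\delta_{-w/\sqrt{\eta'}}+(1-\eta')\nu_0,
\]
omitting the point masses if $\eta'=0$. Both $P$ and $Q$ have second moment at most $1$, and their means differ by
\[
\Delta=w(\sqrt p+\sqrt{\eta'})+(1-p)t^2/\Psi\ge(1-p)\Psi.
\]
The total variation distance between $P'$ and $Q$ is at most $\eta'$. By the log-sum inequality, for $c$ small,
\[
\KL(P'\|P)\le\eta'\phi(p/\eta')+\frac{(p-\eta')^2}{1-p}-\frac12\log(1-t^2)
\le(1+O(c))\ell'\le\Bigl(1-\frac{3\eps}4\Bigr)\ell,
\]
where the first term is read as $0$ if $\eta'=0$. Moreover, $dP/dP'$ takes values in $[1/2,4]$, where $\log^2z=O(\phi(z))$. So $\log(dP'/dP)$ has variance $O(\ell)$ under $P'$.

Let $P_j$ and $P'_j$ be obtained from $Q^{\otimes r}$ by replacing the $j$th factor by $P$ and by $P'$, respectively. The covariance of $P_j$ is at most the identity, and up to a common translation its mean is $\mu_j=\Delta e_j$. The average squared distance from any point to $n$ of the $\mu_j$ is at least $(1-1/n)\Delta^2$. Hence no point is within $(1-\eps)\Delta$ of more than $1/\eps$ of them. Fix an estimator. If $r\ge8/\eps$, there is an index $j$ such that, on an i.i.d.\ sample from $Q^{\otimes r}$, we have $\|\wh\mu-\mu_j\|>(1-\eps)\Delta$ with probability at least $7/8$.

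The adversary transforms the $j$th coordinate of each point independently, using an optimal coupling of $P'$ with $Q$, unless this would change more than $\eta N$ points, in which case it does nothing. Suppose the clean sample is drawn from $P'_j$. By Chebyshev's inequality, for $C$ large, each of the following holds with probability at least $7/8$: the coupling changes at most $\eta N$ points; the log-likelihood ratio of $P_j'$ to $P_j$ on the clean sample is at most $(1-\eps/2)N\ell$. Hence, with probability at least $5/8$, both hold and $\|\wh\mu-\mu_j\|>(1-\eps)\Delta$.

Under $P_j$, this event has probability at least $\frac58e^{-(1-\eps/2)N\ell}>\delta$ if $\ell'>0$. If $\ell'=0$, then $P=P'$ and its probability is at least $5/8>\delta$. Therefore $R^*\ge(1-\eps)\Delta$, and the claim follows because $\eps$ is arbitrary. \qed

\subsection{The real-valued inequalities}

Call a quadruple $(a,b,\alpha,\beta)$ with $a>1/4$, $b>0$ and $\beta\ge0$ \emph{admissible} if
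\begin{equation}\label{eq:adm}
\frac{t-bt^2+\alpha s}{1+s}\le\log(1+t+at^2+\beta s)\qquad\text{for all }t\in\R,\ s\ge0.
\end{equation}
Note that $\log(1+t+at^2)\ge-m(a)$, where $m(a)=-\log(1-\frac1{4a})$. With each quadruple associate
\[
\kappa=m(a)+\max\Bigl\{\frac1{4b},\alpha\Bigr\},\qquad
F(u;L,k,K)=4\Bigl(a+\frac bu\Bigr)\bigl(L+\kappa k+(\beta u-\alpha)K\bigr).
\]
When $\beta=0$ we allow $u=\infty$, with $\beta u=0$. Proposition \ref{prop:main} below shows that $F$ bounds the normalized squared error of a weighted mean. There $L$ is the confidence exponent, $k$ is the number of corrupted points, $K$ is the removed weight, and $u$ is the ratio of the true variance to the fitted one.

Let $g(y)=\phi(e^y)=e^y-1-y$ and $\Lambda(z)=(z-1)^2/(2\phi(z))$, with $\Lambda(1)=1$. Since
\[
\frac1{\Lambda(z)}=\int_0^1\frac{2x\,dx}{1+x(z-1)},
\]
$\Lambda$ is a harmonic mean of positive affine functions, and so it is concave. Being analytic and not affine, it is strictly concave. Also $\Lambda(0+)=0$ and $\Lambda(z)/z\to1/2$ as $z\to\infty$. The tangent at $1$ gives $\Lambda(z)\le(2z+1)/3$.

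\begin{lemma}\label{lem:adm}
A quadruple with $a>1/4$, $b>0$, $\beta\ge0$ is admissible if, for some $\omega\in(0,1]$,
\begin{enumerate}
\item[(i)] $\Lambda(z)\le2\omega(az+b)$ for all $z>0$, and
\item[(ii)] $g\bigl((y+\alpha-\beta e^y)_+\bigr)\le(1-\omega)g(y)$ for all $y\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=1+t+at^2+\beta s$ and $z=e^y=(1+s)/W$. By (i),
\[
t(1-z)\le(az+b)t^2+\frac{(z-1)^2}{4(az+b)}\le(az+b)t^2+\omega g(y).
\]
Hence $t-bt^2\le z(t+at^2)+\omega g(y)=1+s-z-\beta sz+\omega g(y)$. With $\chi(s)=(1+s)\log(1+s)-s$, this gives
\[
t-bt^2+\alpha s-(1+s)\log W\le s(y+\alpha-\beta e^y)-\chi(s)-(1-\omega)g(y).
\]
Since $\sup_{s\ge0}(sA-\chi(s))=g(A_+)$, the right side is nonpositive by (ii).
\end{proof}

Two families of admissible quadruples follow.
\begin{enumerate}
\item[(A)] If $0<\beta_0\le1$ and $\beta_0(2-\beta_0)\ge\max\{\frac1{3a},\frac1{6b}\}$, then $(a,b,\beta_0(1-\xi),\beta_0e^{-\xi})$ is admissible for every $\xi\in\R$. Indeed, take $\omega=\beta_0(2-\beta_0)$. Then $y+\alpha-\beta e^y\le(1-\beta_0)y$, and $g(\theta y)\le\theta^2g(y)$ for $y\ge0$ and $0\le\theta\le1$.
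\item[(B)] If $a\ge1/3$ and $b\ge1/6$, then $(a,b,-m(a),0)$ is admissible. In fact,
\begin{equation}\label{eq:B}
h(t-bt^2)-(1-h)m(a)\le\log(1+t+at^2)\qquad\text{for all }h\in[0,1].
\end{equation}
The case $h=0$ is clear. The case $h=1$, which is an inequality of Delyon \cite{Del}, is (A) with $\beta_0=1$ and $s=0$.
\end{enumerate}

The next lemma matches the lower bound when the scale is known.

\begin{lemma}\label{lem:known}
For $\ell>0$ and $\eta\ge0$ there is an admissible quadruple with $a\ge1/3$, $\alpha=\beta>0$ and $4(a+b)(\ell+\kappa\eta)=\Psi(\ell,\eta)^2$.
\end{lemma}

\begin{proof}
Let $x=\sqrt{\eta/p}\in[1/2,1)$, with $x=1/2$ if $\eta=0$. Take
\[
a=\frac1{4(1-x^2)},\qquad b=ax,\qquad\alpha=\beta=\min\Bigl\{1,\frac{1-x^2}x\Bigr\}.
\]
Since $b\ge a/2$, (A) with $\xi=0$ applies provided $\beta(2-\beta)\ge\frac43(1-x^2)$. This is clear if $\beta=1$. Otherwise $x>0.6$, and the condition reduces to $6x\ge3+x^2$, which holds on $[0.6,1]$.

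Now $4(a+b)=1/(1-x)$, $\kappa=(1-x^2)/x-2\log x$, and $\ell-\ell_1=\eta(x^{-2}-1+2\log x)$. Thus $\ell+\kappa\eta=\ell_1+\eta(1-x)(1+1/x)^2$. As $\ell_1>0$ only when $x=1/2$, the claim follows from \eqref{eq:Psi2}.
\end{proof}

When the scale is unknown, every value of $u$ has to be treated.

\begin{lemma}\label{lem:unknown}
For every $\eps>0$ there are $\eps'\in(0,\eps]$ and a finite family $\mathcal F$ of admissible quadruples with the following property. Let $L,k\ge0$ and $K=L/3+1.1k>0$ satisfy $\min\{L,k\}\le\eps'K$. Then for every $u\in(0,\infty]$ some member of $\mathcal F$ satisfies
\[
F(u;L+\eps'K,k+\eps'K,K)\le(1+\eps)(2L+4k).
\]
If $u\ge1/\eps'$, this member can be taken of type (B).
\end{lemma}

\begin{proof}
Consider first the two extreme cases $k=0$ and $L=0$. In each, we find for every $u\in(0,\infty]$ a quadruple with $F(u;L,k,K)<(1+\eps)(2L+4k)$, of type (B) if $u=\infty$. We also find one with $L+\kappa k-\alpha K<0$, which makes $F$ negative near $u=0$. These strict inequalities survive small changes of $u$, $L$ and $k$. The lemma then follows from homogeneity and the compactness of $[0,\infty]$.

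\smallskip\noindent\emph{The case $(L,k,K)=(1,0,1/3)$.} For $u=\infty$, (B) with $(a,b)=(\frac13,\frac16)$ gives $F=\frac43(1+\frac13\log4)<2$. Near $u=0$, use (A) with the same $a,b$ and with $\beta_0=1$, $\xi=-4$, so that $\alpha=5$.

Now let $u=e^\xi$ be positive and finite. Given $\omega\in(0,1]$, choose $a,b$ so that $2\omega(az+b)$ is the tangent to $\Lambda$ at $u$. By the properties of $\Lambda$, we have $a>1/4$ and $b>0$, and condition (i) of Lemma \ref{lem:adm} holds. Moreover $4(a+b/u)=2/(\omega f(\xi))$, where
\[
f(\xi)=\frac{e^\xi}{\Lambda(e^\xi)}=\frac{g(\xi)}{\cosh\xi-1}=1+\frac{\sinh\xi-\xi}{\cosh\xi-1}=\frac{2g(\xi)g''(\xi)}{g'(\xi)^2}.
\]
The first expression shows that $f$ is increasing. To obtain $F\le2$ we need (ii) and
\begin{equation}\label{eq:goal}
1+(\beta u-\alpha)/3\le\omega f(\xi).
\end{equation}

If $\xi\le0$, take $\omega=1$, $\alpha=1-\xi$ and $\beta=1/u$. Then $y+\alpha-\beta e^y\le0$, so (ii) holds. Comparing power series gives $f(y)-1\le y/3$ for $y\ge0$. Since $f-1$ is odd, $f(\xi)\ge1+\xi/3$, which is \eqref{eq:goal}.

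If $\xi>0$, put $q=(\cosh\xi-1)/3$, $A=\log(1+q)\in(0,\xi)$ and $\omega=1-g(A)/g(\xi)$. For $y\ge0$ define $\Gamma(y)\in[0,y]$ by $g(\Gamma(y))=(1-\omega)g(y)$. Differentiating twice,
\[
g'(\Gamma)\,\Gamma''=(1-\omega)\frac{g'(y)^2}{2g(y)}\bigl(f(y)-f(\Gamma)\bigr)\ge0\qquad(y>0).
\]
So $\Gamma$ is convex, $\Gamma(\xi)=A$, and $\theta=\Gamma'(\xi)\in[0,1]$. Take $\beta=(1-\theta)/u$ and $\alpha=\beta u-\xi+A$. Then
\[
y+\alpha-\beta e^y=A+(y-\xi)+(1-\theta)(1-e^{y-\xi})\le A+\theta(y-\xi).
\]
The right side is the tangent to $\Gamma$ at $\xi$. It is at most $\Gamma(y)$ for $y\ge0$ and nonpositive for $y\le0$, which proves (ii). After multiplication by $3q$, \eqref{eq:goal} becomes
\[
M(\xi):=(1+q)A-q-q\xi+\sinh\xi-\xi\ge0.
\]
With $x=\tanh(\xi/2)$, differentiation in $\xi$ gives $M'=\frac13(A-\xi+2x)\sinh\xi$ and
\[
(A-\xi+2x)'=\frac{2x}{3-x^2}-x^2=\frac{x(1-x)^2(2+x)}{3-x^2}\ge0.
\]
Both $M$ and $A-\xi+2x$ vanish at $\xi=0$, so $M\ge0$.

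\smallskip\noindent\emph{The case $(L,k,K)=(0,1,1.1)$.} Let $a=1/(4x)$ with $x\to0$, so that $m(a)/x\to1$. For fixed $u$, each quadruple below is admissible once $x$ is small.
\begin{itemize}
\item For $u\le1$, use (A) with $b=au$, $\beta_0=x/u$ and $\xi=0$. Then $F\le(2/x)(m(a)+x)\to4$. The quadruple chosen for $u=1/20$ has $\kappa-1.1\alpha=m(a)-2x<0$, which handles $u$ near $0$.
\item For $1\le u\le4$, use (A) with $b=a$, $\beta_0=3x/4$ and $\xi=\log u$. Then $F\to(1+1/u)(2+0.825\xi)$, which is at most $4$ exactly when $0.825\xi\le2\tanh(\xi/2)$. This holds at $\xi=0$ and at $\xi=\log4$, and hence in between by concavity.
\item For $4\le u\le\infty$, use (B) with $b=a$. Then $F\to3.1(1+1/u)<4$.\qedhere
\end{itemize}
\end{proof}

\section{Multivariate mean estimation with optimal constants}\label{sec:multi}

We can now state the upper bounds. Their constants do not depend on the dimension.

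\begin{theorem}\label{thm:main}
For every $\eps>0$ there are $c,C>0$ for which the following holds. If $\ell+\eta\le c$, there is an estimator, depending only on $\eps,\delta,\eta$ and the contaminated sample, such that for every $X$ with a covariance matrix, with probability at least $1-\delta$,
\[
\|\wh\mu-\mu\|\le(1+\eps)E_j+C\sum_{i\ne j}E_i\qquad\text{for }j=1,2,3.
\]
\end{theorem}

Since $\Psi(\ell,0)=\sqrt{2\ell}$ and $\Psi(0,\eta)=2\sqrt\eta$, Theorem \ref{thm:lower} shows that $1+\eps$ cannot be replaced by a constant smaller than $1$ for any $j$, even if $\lambda_1$ and $\Tr(\Sigma)$ are bounded in advance.

\begin{theorem}\label{thm:exact}
For every $\eps>0$ there are $c,C>0$ such that, if $\ell+\eta\le c$, then
\[
R^*(\sigma,r)\le
\begin{cases}
(1+\eps)\,\sigma\,\Psi(\ell,\eta)&\text{if }r\le cN(\ell+\eta),\\
(1+\eps)\,\sigma\sqrt{r/N}&\text{if }r\ge CN(\ell+\eta).
\end{cases}
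\]
\end{theorem}

Once $r$ exceeds a constant depending on $\eps$, both lines are matched by Theorem \ref{thm:lower}.

\subsection{The estimator}

The basic step is a reweighting of vectors $z_1,\dots,z_N\in\R^d$. Given $\tau>0$, let $B$ maximize the concave function $\sum_i\log(1+\inr{Bz_i,z_i})$ over positive semidefinite matrices of trace $\tau$, and set
\[
s_i=\inr{Bz_i,z_i},\qquad h_i=\frac1{1+s_i},\qquad H=\Bigl\|\sum_ih_iz_iz_i^T\Bigr\|_{\rm op}.
\]
We call this the \emph{filter with trace $\tau$}. The matrix $\sum_ih_iz_iz_i^T$ is the gradient of the objective at $B$, so first-order optimality gives
\begin{equation}\label{eq:kkt}
\sum_i(1-h_i)=\sum_ih_is_i=\tau H.
\end{equation}

By strict concavity, $(s_i)$ is unique and continuous in $\tau$. The sum in \eqref{eq:kkt} tends to $0$ as $\tau\to0$. As $\tau\to\infty$ it tends to the number of nonzero $z_i$, because $h_i\|z_i\|^2\le H\le N/\tau$. If more than $K$ of the $z_i$ are nonzero, the \emph{filter with budget $K$} is the one with the smallest $\tau$ for which $\tau H=K$. Otherwise it is defined by $h_i=\mathbf 1_{\{z_i=0\}}$ and $H=0$.

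Let $\pi_\rho$ be the metric projection onto the centered ball of radius $\rho$. The constants $\zeta\in(0,1/8]$ and $L_0\ge3$ below depend only on $\eps$ and are fixed in the proof.

\begin{tcolorbox}
{\bf The estimator of Theorem \ref{thm:main}.}
\begin{enumerate}
\item[(1)] Set $L=\log(1/\delta)+L_0$, $k=\eta N$, $K=L/3+1.1k$ and $n=\lceil K/\zeta\rceil$.
\item[(2)] Let $\mu_0$ be the estimator in \eqref{eq:LM} with confidence parameter $e^{-L}$, and put $z_i=\wt X_i-\mu_0$.
\item[(3)] Filter $(z_i)$ with budget $0.95K$, and call the resulting operator norm $H_1$.
\item[(4)] Let $z^*$ be the $n$th largest of the norms $\|z_i\|$. Let $\rho$ be $\max\{\sqrt{\zeta H_1},2z^*\}$ rounded up to an integer power of $2$, with $\rho=0$ if the maximum is $0$. Put $z_i'=\pi_\rho(z_i)$.
\item[(5)] Filter $(z_i')$ with budget $K$, obtaining weights $h_i$ and operator norm $H_2$. Return
\[
\wh\mu=\mu_0+\frac1N\sum_{i=1}^Nh_iz_i'.
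\]
\end{enumerate}
\end{tcolorbox}

Step (4) is what lets one estimator serve all three regimes. When $E_1$ dominates, it shortens the long, nearly orthogonal vectors that would otherwise inflate $H_2$. When $E_2$ or $E_3$ dominates, it is harmless.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:exact}}\label{sec:proof}

Write $Y=X-\mu$ and $Y_i=X_i-\mu$. For a given $a>1/4$, let
\[
W_{v,B}(z)=1+\inr{v,z}+a\inr{v,z}^2+\inr{Bz,z}.
\]
The following deterministic statement converts an admissible quadruple into an error bound.

\begin{proposition}\label{prop:main}
Let $(a,b,\alpha,\beta)$ be admissible and $S>0$. Suppose that for all $v\in\R^d$ and $B\succeq0$,
\begin{equation}\label{eq:star}
\sum_{i=1}^N\log W_{v,B}(X_i-\mu_0)\le L'+N\inr{v,\mu-\mu_0}+S\bigl(a\|v\|^2+\Tr(B)\bigr).
\end{equation}
Let $z_i=X_i-\mu_0$ for all but at most $k'$ indices. Filter $(z_i)$ with trace $\tau$, and put $\wt\mu=\mu_0+N^{-1}\sum_ih_iz_i$. Then for every $v$,
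\begin{equation}\label{eq:master}
N\inr{v,\wt\mu-\mu}\le L'+\kappa k'+(aS+bH)\|v\|^2+\beta\tau S-\alpha\sum_i(1-h_i).
\end{equation}
If the filter has budget $K$ and $H>0$, then
\begin{equation}\label{eq:budget}
N^2\|\wt\mu-\mu\|^2\le S\,F(S/H;L',k',K).
\end{equation}
For quadruples of type (B), \eqref{eq:budget} holds for every budget at most $K$, and also when $H=0$.
\end{proposition}

\begin{proof}
Let $B$ be the matrix of the filter, $t_i=\inr{v,z_i}$, and $\psi_i=h_i(t_i-bt_i^2)+\alpha(1-h_i)$. If $z_i=X_i-\mu_0$, then $\psi_i\le\log W_{v,\beta B}(X_i-\mu_0)$ by \eqref{eq:adm}. For every other index,
\[
\psi_i\le\max\{1/(4b),\alpha\}\le\kappa+\log W_{v,\beta B}(X_i-\mu_0).
\]
Summing, and using \eqref{eq:star} and $\sum_ih_it_i^2\le H\|v\|^2$, gives \eqref{eq:master}. For \eqref{eq:budget}, substitute $\tau=K/H$ and $v=N(\wt\mu-\mu)/(2aS+2bH)$. For type (B), \eqref{eq:B} makes the argument valid for arbitrary weights in $[0,1]$, with $\beta=0$ and $\alpha<0$.
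\end{proof}

To verify \eqref{eq:star} we use the PAC-Bayesian inequality (see \cite{CG}). Let $Z,Z_1,\dots,Z_N$ be i.i.d., let $W_\theta(z)>0$ be jointly measurable, and let $\nu_0$ be a fixed law for $\theta$. With probability at least $1-e^{-x}$, every law $\nu$ for which the terms are finite satisfies
\begin{equation}\label{eq:pac}
\sum_{i=1}^N\int\log W_\theta(Z_i)\,d\nu\le N\int\bigl(\E W_\theta(Z)-1\bigr)d\nu+\KL(\nu\|\nu_0)+x.
\end{equation}
This follows from Markov's inequality and the Donsker--Varadhan formula, since $e^{-N(\E W_\theta(Z)-1)}\prod_iW_\theta(Z_i)$ has mean at most $1$. We always take $\nu_0=\mathcal N(0,\gamma I)$, and $\nu$ is the law of $\theta'+\sqrt\gamma\,G$ with $G$ standard Gaussian and independent of $\theta'$. By convexity, $\KL(\nu\|\nu_0)\le\E\|\theta'\|^2/(2\gamma)$.

\begin{lemma}\label{lem:uniform}
Let $a\ge a_0>1/4$, $\eps\in(0,1]$ and $L,K>0$. There is $C=C(a_0,\eps)$ such that, with probability at least $1-e^{-L}$, for all $v,D\in\R^d$ and $B\succeq0$,
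\begin{multline*}
\sum_{i=1}^N\log W_{v,B}(Y_i+D)\le L+\eps K+N\inr{v,D}\\
+N\bigl(a\|v\|^2+\Tr(B)\bigr)\Bigl((1+\eps)\lambda_1+C\frac{\Tr(\Sigma)}K+C\|D\|^2\Bigr).
\end{multline*}
\end{lemma}

\begin{proof}
The case $\Sigma=0$ follows from $\log(1+x)\le x$, so assume $\Sigma\neq0$. Consider first $D=0$. Fix an integer $J\ge3$ with $J/(J-2)\le1+\eps$. For $\theta=(\theta_0,\dots,\theta_J)\in(\R^d)^{J+1}$, let
\[
W_\theta(y)=1-\frac1{4a}+\Bigl(\inr{\theta_0,y}+\frac1{2\sqrt a}\Bigr)^2+\sum_{j=1}^J\inr{\theta_j,y}^2.
\]
Then $\E W_\theta(Y)-1=\sum_{j=0}^J\inr{\Sigma\theta_j,\theta_j}$. Let $\theta_0'=\sqrt a\,v$, and let $\theta_1',\dots,\theta_J'$ be independent with law $\mathcal N(0,B/(J-2))$.

The function $x\mapsto\log(1-\frac1{4a}+\|x\|^2)$ is subharmonic on $\R^{J+1}$, and the law of $(\inr{G_j,y})_{j=0}^J$ is rotation invariant. Hence $\int\log W_\theta(y)\,d\nu\ge\E\log W_{\theta'}(y)$. Next, $\sum_{j\ge1}\inr{\theta_j',y}^2$ is distributed as $\inr{By,y}\chi$, where $\chi=\chi_J^2/(J-2)$, and $\E\log\chi\ge-\log\E\chi^{-1}=0$. For $A>0$ and $s\ge0$, the map $x\mapsto\log(A+se^x)$ is convex and nondecreasing. Thus Jensen's inequality gives $\E\log W_{\theta'}(y)\ge\log W_{v,B}(y)$. Now \eqref{eq:pac} yields
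\[
\sum_i\log W_{v,B}(Y_i)\le L+(J+1)\gamma N\Tr(\Sigma)+(1+\eps)\bigl(a\|v\|^2+\Tr(B)\bigr)\Bigl(N\lambda_1+\frac1{2\gamma}\Bigr).
\]
The choice $\gamma=\eps K/((J+1)N\Tr(\Sigma))$ proves the claim for $D=0$.

For general $D$, put $\varrho^2=a\inr{v,y}^2+\inr{By,y}$, and define $\varrho_0$ in the same way with $D$ in place of $y$. Let $W'=1+\inr{v,y}+(1+\eps)\varrho^2$. Since $a\ge a_0>1/4$, we have $1+\varrho^2\le CW'$, and hence $|W'-1|\le C\varrho\sqrt{W'}$. Also $|\inr{v,D}|\le2\varrho_0$. Therefore
\begin{align*}
W_{v,B}(y+D)-(1+\inr{v,D})W'
&\le-\eps\varrho^2+\inr{v,D}(1-W')+2\varrho\varrho_0+\varrho_0^2\\
&\le-\eps\varrho^2+C\varrho\varrho_0\sqrt{W'}+\varrho_0^2\le C\varrho_0^2W'.
\end{align*}
It follows that $\log W_{v,B}(y+D)\le\log W'+\inr{v,D}+C(a\|v\|^2+\Tr(B))\|D\|^2$. Apply the first part with $(1+\eps)a$ and $(1+\eps)B$, and rescale $\eps$.
\end{proof}

In both remaining proofs it is enough to obtain a leading factor that tends to $1$ as $\eps\to0$. We set $D=\mu-\mu_0$. Because Lemma \ref{lem:uniform} is uniform in $D$, the pilot $\mu_0$ may be computed from the same contaminated sample.

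\subsection{Proof of Theorem \ref{thm:exact}}

The second line follows from Theorem \ref{thm:main} with $j=1$, proved below. For the first, let $L=N\ell+\eps N(\ell+\eta)$ and $\bar\Psi=\Psi(L/N,\eta)$. Since $N(\ell+\eta)\ge r/c\ge1/c$, we have $2e^{-L}\le\delta$ for small $c$. Take the quadruple of Lemma \ref{lem:known} for $(L/N,\eta)$, and set
\[
v_0=\frac{\bar\Psi}{2(a+b)\sigma},\qquad\tau=\frac{bv_0^2}{\beta}.
\]
Let $\mu_0$ be the estimator in \eqref{eq:LM} with confidence parameter $e^{-L}$. Filter the vectors $\wt X_i-\mu_0$ with trace $\tau$, and return the point $\wt\mu$ of Proposition \ref{prop:main}.

With probability at least $1-2e^{-L}$, both \eqref{eq:LM} and Lemma \ref{lem:uniform} (with $K=L$ and $a_0=1/3$) hold. Then $\|D\|^2=O(c\sigma^2)$, while $\Tr(\Sigma)/L\le c\sigma^2/\eps$. So for small $c$, \eqref{eq:star} holds with $L'=(1+\eps)L$ and $S=(1+2\eps)N\sigma^2$.

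Apply \eqref{eq:master} with $v$ of norm $v_0$ in the direction of $\wt\mu-\mu$. By \eqref{eq:kkt}, $\alpha\sum_i(1-h_i)=bHv_0^2$, so $H$ cancels:
\[
Nv_0\|\wt\mu-\mu\|\le(1+\eps)(L+\kappa\eta N)+(a+b)Sv_0^2.
\]
Both $L+\kappa\eta N$ and $(a+b)N\sigma^2v_0^2$ equal $N\sigma\bar\Psi v_0/2$. Hence $\|\wt\mu-\mu\|\le(1+2\eps)\sigma\bar\Psi$, and $\bar\Psi/\Psi(\ell,\eta)\to1$ uniformly as $\eps\to0$. \qed

\subsection{Proof of Theorem \ref{thm:main}: the trace term}

If $\Sigma=0$, then on the event \eqref{eq:LM} we have $\mu_0=\mu$, at most $k$ of the $z_i$ are nonzero, and $\wh\mu=\mu$. Assume from now on that $\Sigma\ne0$. Let $I$ be the set of uncorrupted indices, and put
\[
T=N\Tr(\Sigma),\qquad V=N\lambda_1+T/K,\qquad U=N\lambda_1+\sqrt\zeta\,V.
\]
In this subsection $\lesssim$ and $O(\cdot)$ hide absolute constants. The failure probabilities of all the events used here and in the next subsection add up to at most $C(\eps)e^{-L}$, with $C(\eps)$ independent of $L_0$. We choose $L_0$ to make this at most $\delta$. The constant $c$ is chosen last, so $K/N$ is as small as we wish. By \eqref{eq:LM}, with probability at least $1-e^{-L}$,
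\begin{equation}\label{eq:pilot}
N\|D\|\lesssim\sqrt{KV}.
\end{equation}

\begin{lemma}\label{lem:H}
Filter vectors $x_1,\dots,x_N$ with a budget in $[0.95K,K]$. If $\sum_{i\in I}\log(1+\inr{Bx_i,x_i})\le c_1(K+U_0\Tr(B))$ for all $B\succeq0$, then $H\le e^{50c_1}U_0$.
\end{lemma}

\begin{proof}
We may assume $H>0$. Then $\sum_{i\in I}(1-h_i)\ge0.95K-k\ge K/25$ and $\tau\le K/H$. Let $\beta=e^{50c_1}-1$. Since $s_i\ge1-h_i$, concavity gives $\log(1+\beta s_i)\ge(1-h_i)\log(1+\beta)$. Applying the hypothesis to $\beta$ times the matrix of the filter yields $2c_1K\le c_1K+c_1\beta U_0K/H$.
\end{proof}

\noindent\emph{The clipping radius.} Apply Lemma \ref{lem:uniform} with $a=\eps=1$ and $v=0$. All its summands are then nonnegative, so we may restrict the sum to $I$. Since $L\le3K$, \eqref{eq:pilot} and Lemma \ref{lem:H} give $H_1\lesssim V$.

The expected number of indices with $\|Y_i\|^2>16\zeta V$ is at most $n/16$. A binomial variable $Z$ satisfies
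\begin{equation}\label{eq:bin}
\PP(Z\ge x)\le(e\,\E Z/x)^x,
\end{equation}
so with probability at least $1-e^{-n/2}\ge1-e^{-4K}$ there are fewer than $n/2$ such indices. As $k<n/2$, it follows that $z^*\le4\sqrt{\zeta V}+\|D\|$. Therefore $\rho^2\lesssim\zeta V$.

\smallskip\noindent\emph{Reduction to bounded i.i.d.\ vectors.} Put $\rho_-=\zeta\sqrt{KV}/n$. By \eqref{eq:pilot}, $2\|D\|\le\rho_-$ for small $c$. Let $\bar\rho$ be the smallest integer power of $2$ that is at least $\max\{\rho,\rho_-\}$. Then $\bar\rho^2\lesssim\zeta V$, so $\bar\rho$ lies in a deterministic set of at most $C(\zeta)+\log_2K$ values, all obeying this bound.

Let $Y'=\pi_{\bar\rho}(Y)$ and $Y_i'=\pi_{\bar\rho}(Y_i)$. For $i\in I$ write $z_i'=Y_i'+D+\Delta_i$. If $i\in I$ and $\|z_i\|\le\rho/2$, then $\|Y_i\|\le\bar\rho$ and $\Delta_i=0$. Fewer than $n$ indices of $I$ remain. For each of them $\|\Delta_i\|\le(\bar\rho-\rho)+2\|D\|\le3\rho_-$. Consequently, at most $2n$ of the $Y_i$ have norm larger than $\bar\rho$, and
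\begin{equation}\label{eq:Delta}
\sum_{i\in I}\|\Delta_i\|\le3\zeta\sqrt{KV},\qquad\sum_{i\in I}\|D+\Delta_i\|^2\lesssim\zeta V.
\end{equation}

We now use four events for each fixed possible value of $\bar\rho$. Each fails with probability at most $e^{-4K}\le e^{-L-K}$, so their union over all values of $\bar\rho$ costs at most $C(\zeta)e^{-L}$.

First, if $N\PP(\|Y\|>\bar\rho)>8n$, Chernoff's bound shows that more than $2n$ of the $Y_i$ have norm larger than $\bar\rho$, except with probability $e^{-n}$. So the selected $\bar\rho$ has $N\PP(\|Y\|>\bar\rho)\le8n$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:bias}
N\|\E Y'\|=N\|\E(Y-Y')\|\le\sqrt{8nN\lambda_1}.
\end{equation}

Second, by Bernstein's inequality and $T\le KV$,
\[
\sum_i\|Y_i'\|^2\le T':=T+c_2\sqrt\zeta\,KV
\]
for an absolute constant $c_2$.

\smallskip\noindent\emph{The second filter.} The third event is \eqref{eq:pac} for $Z=Y'$, with $x=4K$, $\gamma=1/(\sqrt\zeta V)$ and
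\[
W_\theta(y)=1+\inr{\theta,y}^2-\gamma\|y\|^2.
\]
For small $\zeta$ we have $\gamma\bar\rho^2\le1/2$, so $W_\theta(Y')\ge1/2$. Take $\theta'\sim\mathcal N(0,B)$. Then $\int(\E W_\theta(Y')-1)d\nu=\E\inr{BY',Y'}\le\lambda_1\Tr(B)$.

Under $\nu$, $W_\theta(y)$ is distributed as $A+s\chi$, where $\chi\sim\chi_1^2$, $s=\inr{By,y}$ and $A=1+\gamma\|y\|^2(\chi-1)$. On the event $\chi\ge1$, which has probability above $0.3$, we have $A+s\chi\ge A(1+s)$. Using $\log(1+x)\ge x-x^2$ for $x\ge-1/2$, we obtain for $\|y\|\le\bar\rho$
\[
\int\log W_\theta(y)\,d\nu\ge0.3\log(1+s)-2\gamma^2\|y\|^4.
\]
Since $\gamma^2\bar\rho^2T'\lesssim K$, it follows that $\sum_i\log(1+\inr{BY_i',Y_i'})\lesssim K+U\Tr(B)$ for all $B\succeq0$. For $i\in I$,
\[
\log(1+\inr{Bz_i',z_i'})\le\log(1+2\inr{BY_i',Y_i'})+2\Tr(B)\|D+\Delta_i\|^2.
\]
Thus \eqref{eq:Delta} and Lemma \ref{lem:H} give $H_2\lesssim U$.

\smallskip\noindent\emph{The weighted mean.} Let $w_i=h_i\mathbf 1_{\{i\in I\}}$. Then $\sum_i(1-w_i)\le2K$, and by \eqref{eq:Delta}, $\|\sum_iw_iY_i'Y_i'^T\|_{\rm op}\lesssim U$. The fourth event is \eqref{eq:pac} for $Z=Y'$, with $x=4K$, $\gamma=\sqrt{K/(UT')}$ and $W_\theta(y)=1+\inr{\theta,y}+\inr{\theta,y}^2/3$. Take $\theta'=v$, and bound the left side of \eqref{eq:pac} from below using \eqref{eq:B} with $(a,b)=(\frac13,\frac16)$ and $h=w_i$. For every $v$ this gives
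\[
\Bigl\langle v,\sum_iw_iY_i'-N\E Y'\Bigr\rangle\le7K+\frac{\gamma T}3+\frac{\gamma T'}6+\Bigl(\frac1{2\gamma}+O(U)\Bigr)\|v\|^2.
\]
Optimizing over $v$,
\[
\Bigl\|\sum_iw_iY_i'-N\E Y'\Bigr\|\le\sqrt{(14K+\gamma T')(\gamma^{-1}+O(U))}\le\sqrt{T'}+O(\sqrt{KU}).
\]
Finally,
\[
N(\wh\mu-\mu)=\sum_iw_iY_i'+\sum_{i\in I}w_i\Delta_i-\sum_i(1-w_i)D+\sum_{i\notin I}h_iz_i'.
\]
The third term has norm at most $K\rho_-\le\zeta\sqrt{KV}$, and the last has norm at most $\sqrt{kH_2}$. Together with \eqref{eq:Delta} and \eqref{eq:bias}, this gives
\[
N\|\wh\mu-\mu\|\le\bigl(1+O(\zeta^{1/4})\bigr)\sqrt T+O\bigl(\sqrt{KN\lambda_1/\zeta}\bigr).
\]
Choose $\zeta$ so that the first factor is at most $1+\eps$. Since $\delta\le1/2$, we have $K\le C(\eps)N(\ell+\eta)$, and the case $j=1$ follows.

\subsection{Proof of Theorem \ref{thm:main}: the other two terms}

Let $j\in\{2,3\}$. Take $\eps'$ and $\mathcal F$ from Lemma \ref{lem:unknown}, and put $\zeta'=\min\{\eps',\eps^2\zeta\}$. Let $\eps''>0$ be small in terms of these constants and $L_0$. If $\sum_{i\ne j}E_i>\eps''E_j$, the claim follows from the case $j=1$ by enlarging $C$. So assume that $\sum_{i\ne j}E_i\le\eps''E_j$. Since $NE_j^2\le6\lambda_1K$ and $\lambda_1\le\Tr(\Sigma)$, this implies
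\begin{equation}\label{eq:regime}
\Tr(\Sigma)\le6(\eps'')^2\lambda_1K,\qquad\min\{L,k\}\le\eps'K,\qquad\lambda_1(2L+4k)\le(1+\eps)NE_j^2.
\end{equation}
By \eqref{eq:pilot}, $\|D\|^2\lesssim\lambda_1K/N$. Apply Lemma \ref{lem:uniform}, with $\eps'$ in place of $\eps$, to each member of $\mathcal F$. With probability at least $1-|\mathcal F|e^{-L}$, condition \eqref{eq:star} holds for all of them with
\[
L'=L+\eps'K,\qquad S=(1+2\eps)N\lambda_1.
\]
The expected number of indices with $\|Y_i\|^2>\zeta\zeta'S/4$ is at most $24(\eps'')^2K/(\zeta\zeta')$. By \eqref{eq:bin}, if $\eps''$ is small, then with probability at least $1-e^{-3K}$ there are at most $\eps'K$ such indices. On these events we distinguish two cases.

\smallskip\noindent\emph{Case 1: $H_1\ge\zeta'S$.} Then $\rho\ge\sqrt{\zeta\zeta'S}\ge2\|D\|$, so at most $\eps'K$ uncorrupted points are clipped. Proposition \ref{prop:main} applies to $(z_i')$ with $k'=k+\eps'K$. By Lemma \ref{lem:unknown} with $u=S/H_2$,
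\begin{equation}\label{eq:final}
N^2\|\wh\mu-\mu\|^2\le(1+\eps)S(2L+4k).
\end{equation}

\smallskip\noindent\emph{Case 2: $H_1<\zeta'S$.} Let $h_i^{(1)}$ be the weights of the first filter, and let $\wh\mu_1=\mu_0+N^{-1}\sum_ih_i^{(1)}z_i$. Since $S/H_1>1/\eps'$, Lemma \ref{lem:unknown} supplies a quadruple of type (B), and Proposition \ref{prop:main} shows that $\wh\mu_1$ satisfies \eqref{eq:final}.

It remains to compare $\wh\mu$ with $\wh\mu_1$. Write $z_i'=\omega_iz_i$, where $\omega_i\in[0,1]$ and $\omega_i=1$ for all but at most $n$ indices. If $H_2>0$, the second filter has trace $K/H_2$, and $1-h_i\le\min\{1,s_i\}$ gives
\[
K=\sum_i(1-h_i)\le\sum_i(1-h_i^{(1)})+\sum_ih_i^{(1)}s_i\le0.95K+\frac{KH_1}{H_2}.
\]
So in all cases $H_2\le20H_1$. Now
\[
N(\wh\mu-\wh\mu_1)=\sum_i(1-h_i^{(1)})h_iz_i'-\sum_i(1-h_i\omega_i)h_i^{(1)}z_i,
\]
and by the Cauchy--Schwarz inequality this vector has norm at most
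\[
\sqrt{KH_2}+\sqrt{(K+n)H_1}\lesssim\sqrt{\zeta'/\zeta}\,\sqrt{KS}\le\eps\sqrt{S(2L+4k)}.
\]

\smallskip
In both cases $N\|\wh\mu-\mu\|\le(1+O(\eps))\sqrt{S(2L+4k)}$. By \eqref{eq:regime}, $\|\wh\mu-\mu\|\le(1+O(\eps))E_j$, which completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
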